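\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\ea}{{\mathbb A}^{n}_{k}}
\newcommand{\dlii}{\mathrm{indlim}^{(i)}_{\,P}\,}
\newcommand{\Roos}{\mathrm{Roos}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\mc}{\mathcal}
\newcommand{\vs}{\vspace{5mm}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
{\Large\sc Local cohomology of subspace arrangements by truncation.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vs \noindent {\bf 0.\ Introduction.} \vs

Let $k$ be a field, let $R=k[x_1,\dots,x_n]$, and suppose that the ideal
$I\subset R$ defines a finite union $X\subset\ea$ of affine linear
subvarieties. The non-empty intersections $X_p$ of components of $X$ form a
poset $P$ under inclusion. Write $I_p$ for the prime ideal of $X_p$ and
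$h(p)$ for its height. \`Alvarez Montaner, Garc\'{\i}a L\'opez and Zarzuela
\cite[Theorem 1.2]{AGZ} computed the second page of the Mayer--Vietoris
spectral sequence
\[
E_2^{-i,j}=\dlii H^j_{I_p}(R)\ \Rightarrow\ H^{j-i}_I(R)
\]
and proved that the sequence degenerates there, compatibly with the action of
differential operators or of Frobenius. In this note we give a shorter proof
of that theorem and of its consequences \cite[Corollary 1.3]{AGZ}. We do not
treat their later sections on monomial ideals. \vs

In \cite{AGZ}, the spectral sequence is built from the Matlis--Gabriel
description of injective modules. Its degeneration is deduced from the
vanishing of homomorphisms between the modules $H^{h(p)}_{I_p}(R)$, which is
obtained by locating their associated primes with a second spectral sequence.
The two extra structures are treated separately, each with a suitable
injective resolution. This approach is extended to other functors in
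\cite{ABZ}. For the existence of Mayer--Vietoris spectral sequences for
arbitrary ideals, see also \cite{Ly} and \cite{CHN}. \vs

We need none of these ingredients. In section 1, degeneration is deduced from
the single fact that $H^j_{I_p}(R)=0$ for $j\ne h(p)$. We cut off the complex
which computes $H^{\ast}_{I_p}(R)$ above degree $h(p)$. Since $h$ is strictly
decreasing, the elements of top degree are then killed by the differential and
by all transition maps, so the truncated spectral sequence degenerates. The
original one embeds in it at $E_2$. For the complexes we use Godement's
resolution. This makes convergence a statement about one point at a time, and
differential operators and Frobenius act by functoriality. \vs

The argument applies to any sheaf with the same vanishing property. In section
2 we use the structure sheaf to get the characteristic cycle of $H^r_I(R)$,
and the constant sheaf to get the Betti numbers of the complement of $X$. Thus
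the formula of Goresky and MacPherson \cite{GM}, which is quoted in \cite{AGZ},
is not needed either. \vs

The principle that strictly monotone degrees force a decomposition is not new.
It appears in the work of Brun, Bruns and R\"omer on Hochster's formula
\cite[Theorem 1.1]{BBR}. They prove a formality statement for diagrams of
complexes of vector spaces \cite[Proposition 8.6]{BBR}, and our lemma (1.1) is
a variant of it. We prove the lemma directly, and use it in place of the
commutative algebra in \cite{AGZ}. The double complex below is that of
\cite{AGZ}, which follows \cite{BE}, with a different resolution. The
pointwise cone argument in (1.2) is standard; see for instance
\cite[\S 3]{Pe}. For related proofs of the Goresky--MacPherson formula, by
diagrams of spaces or by sheaves, see \cite{ZZ}, \cite{DGM} and \cite{Pe}. \vs

The order complex of a poset $S$ is denoted $K(S)$, and $K(>p)$ is that of
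$\{q\in P\mid q>p\}$. Reduced chains $\tilde C_{\ast}$ include the empty simplex
in degree $-1$, so that $\tilde H_{-1}$ is non-zero only for the empty complex.
Modules are left modules, and cochain complexes vanish in negative degrees.
\vs

\noindent {\bf 1.\ Degeneration by truncation.} \vs

Fix a field $\kappa$, an associative $\kappa$-algebra $A$ and, for the moment,
an arbitrary finite poset $P$. By a diagram we mean a covariant functor on $P$.
\vs

\noindent {\bf Definition:} The Roos complex of a diagram $M$ of $A$-modules has
terms $\Roos_i(M)=\bigoplus_{p_0<\dots<p_i}M_{p_0}$ and differential
\[
\partial(m[p_0,\dots,p_i])=\bar m[p_1,\dots,p_i]
+\sum_{s=1}^i(-1)^s\,m[p_0,\dots,\widehat{p_s},\dots,p_i],
\]
where $\bar m$ is the image of $m$ in $M_{p_1}$. Its $i$-th homology is
$\dlii M$, the $i$-th left derived inductive limit of $M$ (\cite{Roos}). \vs

Grouping the summands by their first vertex gives
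\[
\Roos_i(M)=\bigoplus_{p\in P}M_p\otimes_{\kappa}\tilde C_{i-1}(K(>p);\kappa).
\]
We write $m[p,z]$ for the element $m\otimes z$ of the summand indexed by $p$.
By the definition of $\partial$,
\begin{equation}\label{cone}
\partial(m[p,z])=-\,m[p,\partial z]\quad
\mbox{if $m$ maps to $0$ in $M_q$ for all $q>p$.}
\end{equation}

Let $C$ be a diagram of cochain complexes $(C_p,d)$ of $A$-modules. The double
complex with $\Roos_i(C^j)$ in bidegree $(-i,j)$ has finitely many columns.
Filtering by columns, we get a convergent spectral sequence of $A$-modules,
natural in $C$, with
\[
E_1^{-i,j}(C)=\Roos_i(H^j(C)),\qquad E_2^{-i,j}(C)=\dlii H^j(C).
\]

\noindent (1.1) {\bf Lemma (truncation):} {\it Let $h:P\to\ZZ$ be strictly
decreasing, and assume that $H^j(C_p)=0$ for $j\ne h(p)$. Then there are
$A$-linear isomorphisms, natural in $C$,
\begin{equation}\label{page}
E_2^{-i,j}(C)\cong\bigoplus_{h(p)=j}
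H^{j}(C_p)\otimes_{\kappa}\tilde H_{i-1}(K(>p);\kappa),
\end{equation}
and $d_r=0$ for all $r\ge2$.} \vs

\noindent {\it Proof:} If $p<q$, one of $H^j(C_p)$, $H^j(C_q)$ is zero. So
(\ref{cone}) applies to every element of the diagram $H^j(C)$, and this gives
(\ref{page}) because $\kappa$ is a field. \vs

Let $Q_p$ be the quotient of $C_p$ by its subcomplex $C_p^{>h(p)}$ of terms of
degree greater than $h(p)$. For $p<q$ the transition map takes $C_p^{>h(p)}$ into
$C_q^{>h(q)}$, so $C\to Q$ is a morphism of diagrams. The only cohomology of
$Q_p$ is
\[
H^{h(p)}(Q_p)=C_p^{h(p)}/\,dC_p^{h(p)-1}\ \supseteq\ H^{h(p)}(C_p).
\]
Hence (\ref{page}) holds for $Q$ too, and shows that $E_2(C)\to E_2(Q)$ is
injective. \vs

By (\ref{page}), $E_2(Q)$ is spanned by the classes of the elements $c[p,z]$,
where $c\in Q_p^{h(p)}$ and $z$ is a reduced cycle of $K(>p)$. We have $dc=0$
because $Q_p^{h(p)+1}=0$. We have $\partial(c[p,z])=0$ by (\ref{cone}), because
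$Q_q^{h(p)}=0$ for $q>p$. So these elements are cocycles of the total complex,
and $d_r=0$ on $E_r(Q)$ for all $r\ge2$. \vs

Finally, if $r\ge 2$ and $E_r(C)\to E_r(Q)$ is injective, then $d_r=0$ on
$E_r(C)$. The map on the next page is then the same injection, and we conclude
by induction. $\square$ \vs

Now let $Y$ be a topological space and let $X\subseteq Y$ be the union of
finitely many given closed sets. Let $P$ be the poset of their non-empty
intersections $X_p$, and let $\mc S$ be a sheaf of $A$-modules on $Y$.
Godement's flasque resolution $\mc S\to\mc G^{\ast}$ (\cite[II.4.3]{Go}) is
given by
\[
\mc G^j(U)=\prod_{y\in U}\mc S^j_y,\qquad
\mc S^0=\mc S,\qquad \mc S^{j+1}=\mc G^j/\mc S^j.
\]
For $Z\subseteq Y$ closed, the cohomology with supports $H^{\ast}_Z(Y,\mc S)$ is
therefore computed by the complex with terms
\[
\Gamma_Z(Y,\mc G^j)=\prod_{y\in Z}\mc S^j_y .
\]
Let $C$ be the diagram $p\mapsto\Gamma_{X_p}(Y,\mc G^{\ast})$, with the
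inclusions as transition maps. \vs

\noindent (1.2) {\bf Lemma:} {\it For every $j$, the complex
$\Roos_{\ast}(C^j)\to\Gamma_X(Y,\mc G^j)\to0$ is exact.} \vs

\noindent {\it Proof:} It is the product, over $y\in X$, of the reduced chain
complexes of $K(\{p\mid y\in X_p\})$ with coefficients in $\mc S^j_y$. The poset
$\{p\mid y\in X_p\}$ has a least element, so its order complex is a cone.
$\square$ \vs

Thus the total complex of $\Roos_{\ast}(C^{\ast})$ computes
$H^{\ast}_X(Y,\mc S)$, and $E(C)$ is a spectral sequence of $A$-modules
\begin{equation}\label{mv}
E_2^{-i,j}=\dlii H^j_{X_p}(Y,\mc S)\ \Rightarrow\ H^{j-i}_X(Y,\mc S).
\end{equation}
For an arrangement, take $Y=\mathrm{Spec}\,R$ and $\mc S=\mc O_Y$. Since
$H^j_{V(J)}(Y,\mc O_Y)=H^j_J(R)$ for every ideal $J$ (\cite[\S 2]{Gr}), we obtain
the Mayer--Vietoris spectral sequence. As usual, it does not depend on the
resolution; see (2.2). \vs

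\noindent (1.3) {\it Remark:} In this case let $\kappa$ be the prime field of
$k$. In characteristic zero, let $A$ be the Weyl algebra $A_n(k)$. In
characteristic $\ell>0$, let $A=R\{F\}$, where $Ff=f^{\ell}F$ for $f\in R$. Then
$R\subset A$, and $\mc O_Y$ is a sheaf of $A$-modules, with $F$ acting as the
$\ell$-th power. The induced action on $H^j_J(R)$ is the usual one.

An $F$-module in the sense of \cite{LyF} is the same as an $R\{F\}$-module $M$
for which the map $F^{\ast}M\to M$, $f\otimes m\mapsto fFm$, is bijective, and
the modules $H^j_J(R)$ have this property (\cite[Example 1.2]{LyF}, \cite{Bl}).
As $R$ is free over $R^{\ell}$, the functor $F^{\ast}$ is exact. So the property
passes to kernels, cokernels and extensions. \vs

\noindent (1.4) {\bf Theorem} (\cite[Theorem 1.2]{AGZ}){\bf :} {\it Let
$X\subset\ea$ be an arrangement of linear varieties defined by $I$, and put
$b_{i,p}=\dim_k\tilde H_{i-1}(K(>p);k)$.
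\begin{enumerate}
\item For all $i,j\ge 0$ there is an isomorphism of $R$-modules
\[
\dlii H^j_{I_p}(R)\cong\bigoplus_{h(p)=j}H^j_{I_p}(R)^{\oplus\,b_{i,p}}.
\]
\item The Mayer--Vietoris spectral sequence converging to $H^{\ast}_I(R)$
degenerates at $E_2$.
\item Both statements hold in the category of $A_n(k)$-modules if
$\mathrm{char}\,k=0$, and in the category of $F$-modules if
$\mathrm{char}\,k>0$.
\end{enumerate}}

\noindent {\it Proof:} The ideal $I_p$ is generated by a regular sequence of
length $h(p)$, so $H^j_{I_p}(R)=0$ for $j\ne h(p)$. Codimension is strictly
decreasing on $P$. Apply (1.1), with $\kappa$ and $A$ as in (1.3). This gives
ii), and it gives i) on choosing a $\kappa$-basis of each
$\tilde H_{i-1}(K(>p);\kappa)$, a space of dimension $b_{i,p}$.

All maps involved are $A$-linear, which proves iii) in characteristic zero. In
positive characteristic the terms of $E_1$ are $F$-modules. By (1.3), so are
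the terms of all later pages and the steps of the filtration on the abutment.
$\square$ \vs

\noindent {\bf 2.\ Characteristic cycles and Betti numbers.} \vs

For $r\in\ZZ$ and $p\in P$, set
$m_{r,p}=\dim_k\tilde H_{h(p)-r-1}(K(>p);k)$. \vs

\noindent (2.1) {\bf Corollary} (\cite[Corollary 1.3]{AGZ}){\bf :} {\it With the
notations of (1.4):
\begin{enumerate}
\item Each $H^r_I(R)$ has a canonical, functorial filtration
$\{W^r_j\}_{r\le j\le n}$ with $W^r_n=H^r_I(R)$ and, putting $W^r_{r-1}=0$,
\[
W^r_j/W^r_{j-1}\cong\bigoplus_{h(p)=j}H^j_{I_p}(R)^{\oplus\,m_{r,p}}.
\]
Its steps are holonomic $A_n(k)$-modules in characteristic zero, and
$F$-modules in positive characteristic.
\item In characteristic zero, the characteristic cycle of $H^r_I(R)$ is
\[
\sum_p m_{r,p}\,T^{\ast}_{X_p}\ea .
\]
\item For $k=\RR$ and $k=\CC$ respectively,
\begin{align*}
\dim_{\QQ}\tilde H_i(\RR^n\setminus X;\QQ)&=\textstyle\sum_p m_{i+1,\,p},\\
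\dim_{\QQ}\tilde H_i(\CC^n\setminus X;\QQ)&=\textstyle\sum_p m_{i+1-h(p),\,p}.
\end{align*}
\end{enumerate}}

\noindent {\it Proof of i) and ii):} Let $W^r_j$ be the image in $H^r_I(R)$ of the
cohomology of the subcomplex formed by the columns $\Roos_i$ with $i\le j-r$.
Then $W^r_j/W^r_{j-1}=E_{\infty}^{r-j,\,j}$, which is described by (1.4) and
vanishes for $j>n$.

No choice enters this definition, so affine automorphisms respect the
filtration. So does the map induced by an inclusion of arrangements
$X'\subseteq X$. Indeed, send each intersection of components of $X'$ to the
least $X_p$ containing it, and send chains which acquire a repetition to zero.
This gives a morphism of augmented double complexes.

In characteristic zero, and in affine coordinates with
$I_p=(x_1,\dots,x_h)$, the module $H^h_{I_p}(R)$ is the quotient of $A_n(k)$ by
the left ideal generated by $x_1,\dots,x_h,\partial_{h+1},\dots,\partial_n$. It is
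holonomic, with characteristic cycle the conormal variety $T^{\ast}_{X_p}\ea$.
Holonomic modules are closed under extensions, and their characteristic cycles
add. \vs

\noindent {\it Proof of iii):} Take $Y=k^n$ with its Euclidean topology,
$\kappa=A=\QQ$, and the constant sheaf $\mc S=\QQ$. Put $e=\dim_{\RR}k$. Since $Y$
is contractible,
\[
H^j_Z(Y,\QQ)\cong\tilde H^{j-1}(Y\setminus Z;\QQ)
\]
for every closed set $Z$. The complement of $X_p$ has the homotopy type of a
sphere of dimension $eh(p)-1$. So $H^j_{X_p}(Y,\QQ)$ is $\QQ$ for $j=eh(p)$ and is
zero otherwise. Applying (1.1) to (\ref{mv}), with the function $eh$, we get
\[
\dim_{\QQ}\tilde H^{i}(Y\setminus X;\QQ)
=\sum_p\dim_{\QQ}\tilde H_{eh(p)-i-2}(K(>p);\QQ).
\]
For $e=1$ and $e=2$ these are the stated formulas. $\square$ \vs

\noindent (2.2) {\it Remark:} The spectral sequence and the filtration above are
those of \cite{AGZ}, where one starts from the diagram
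$p\mapsto\Gamma_{I_p}(E^{\ast})$ for an injective resolution $R\to E^{\ast}$. To see
this, recall that the sheaves $\widetilde{E^j}$ are flasque (\cite[\S 2]{Gr}).
Functoriality of Godement's resolution gives quasi-isomorphisms
\[
\widetilde{E^{\ast}}\longrightarrow
\mathrm{Tot}\,\mc G^{\ast}(\widetilde{E^{\ast}})
\longleftarrow\mc G^{\ast}(\mc O_Y)
\]
of bounded below complexes of flasque sheaves. They remain quasi-isomorphisms
after applying any $\Gamma_Z(Y,-)$. Hence they identify the two spectral
sequences from $E_1$ on, together with their filtered abutments. If $E^{\ast}$ is
a resolution by $A$-modules, as in \cite[(1.1)]{AGZ}, then $A$ acts on
$\widetilde{E^{\ast}}$ and these identifications are $A$-linear.

\end{document}
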